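\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[UKenglish]{babel}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{plain}
\newtheorem*{introA}{Theorem \ref{main}}
\newtheorem*{introB}{Theorem \ref{w2r}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\zn}{[0,1]^n}

\begin{document}

\title{A short proof of the effective Rademacher theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Galicki and Turetsky
that computable Lipschitz functions of several variables are differentiable at
computably random points. It uses two explicit martingales and needs no earlier
differentiability theorem and no preservation property of randomness. We also
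give a brief proof of their characterisation of weak 2-randomness.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Introduction}

A theorem of analysis that holds almost everywhere raises a question for
algorithmic randomness: if the data are computable, how random must a point be
for the conclusion to hold there? For Lebesgue's theorem on monotone functions
of one variable, Brattka, Miller and Nies \cite{BMN} showed that the answer is
computable randomness. Freer, Kjos-Hanssen, Nies and Stephan \cite{FKNS}
obtained the same answer for Lipschitz functions of one variable.

In several variables the relevant classical result is Rademacher's theorem
\cite{Rademacher}: a Lipschitz function on $\R^n$ has a derivative at almost
every point. Our subject is its effective version, the main theorem of
\cite{GT}.

\begin{introA}[Galicki and Turetsky]
Every computable Lipschitz function $f:\zn\to\R$ is differentiable at every
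computably random point of $\zn$.
\end{introA}

The proof in \cite{GT} is a reduction to one dimension. Partial derivatives
are obtained by uniformly relativising an argument of Nies \cite{Nies}, which
involves porosity and a shifted dyadic grid, and applying a form of van
Lambalgen's theorem due to Miyabe and Rute \cite{MR}. Other directions are
reached by rotations, through Rute's preservation theorem \cite{Rute}.
Linearity in the direction is then deduced with the help of the classical
Rademacher theorem. Galicki \cite{Galicki} later proved a polynomial time
version, again using porosity.

The proof below needs none of these results. Apart from calculus and the
Arzel\`a--Ascoli theorem, it uses only the convergence of computable
martingales along computably random sequences, and we include the proof of
that. Its main step, Lemma~\ref{second}, turns the parallelogram identity into
a computable martingale that bounds the sum of the squared second differences
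of $f$. This controls $f$ on a full neighbourhood of the point, so there is no
need to change the grid or the coordinates.

Several of the underlying ideas are known. Squared second differences were
related to differentiability by Stein and Zygmund (see
\cite[Chapter VIII]{Stein}), and Dorronsoro \cite{Dorronsoro} proved square
function estimates for affine approximation. Telescoping squared slopes over
scales is a standard device of quantitative differentiation; see for instance
\cite[Section 3]{Tao}. Bounding an integral test by a computable measure is
Rute's criterion for computable randomness \cite[Theorem 5.8]{Rute}. Finally,
Donaire, Llorente and Nicolau \cite{DLN} attach dyadic gradient martingales to
functions in the Zygmund class, and our last step is a pointwise relative of
their Corollary 1(b). The contribution here is the martingale of
Lemma~\ref{second} and the short route to the theorem that it provides.

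The other theorem of \cite{GT}, which extends \cite[Theorem 6.1]{BMN} to
several variables, also has a brief proof.

\begin{introB}[Galicki and Turetsky]
For $z\in\zn$ the following are equivalent:
\begin{enumerate}
\item $z$ is weakly 2-random;
\item every computable a.e.\ differentiable $f:\zn\to\R$ has all its partial
derivatives at $z$;
\item every computable a.e.\ differentiable $f:\zn\to\R$ is differentiable
at $z$.
\end{enumerate}
\end{introB}

\subsection{Structure of the paper}

Section~\ref{prelim} fixes the definitions and recalls martingale convergence.
Section~\ref{lipschitz} contains the whole proof of Theorem~\ref{main}.
Section~\ref{weak} treats weak 2-randomness and plays no part in that proof.
Section~\ref{conclusion} has some closing comments.

\subsection{Preliminaries}\label{prelim}

\subsubsection{Notation}
We write $\lambda$ for Lebesgue measure, $\|\cdot\|$ for the Euclidean norm
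and $e_1,\dots,e_n$ for the standard basis. A \emph{dyadic cube of level $k$}
is a subset of $\zn$ of the form $\prod_i[p_i2^{-k},(p_i+1)2^{-k}]$ with
integer $p_i$. Its \emph{children} are the $2^n$ dyadic cubes of level $k+1$
that it contains.

\subsubsection{Computable real functions}
A real function on $\zn$ or $\R^n$ is \emph{computable} if its values at
rational points are uniformly computable and it has a computable modulus of
uniform continuity. Riemann sums show that its integrals over dyadic cubes,
and over their faces, are computable uniformly in the function and the cube.

\subsubsection{Computable randomness}
A \emph{martingale} is a function $M:2^{<\omega}\to[0,\infty)$ with
$M(\sigma0)+M(\sigma1)=2M(\sigma)$. It \emph{succeeds} on $Z\in2^\omega$ if
$M(Z{\upharpoonright}k)\to\infty$.

\begin{definition}
Let $z=(0.Z_1,\dots,0.Z_n)\in\zn$, and let $Z=Z_1\oplus\dots\oplus Z_n$
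interleave the binary expansions. The point $z$ is \emph{computably random} if
no computable rational-valued martingale succeeds on $Z$.
\end{definition}

Strings of length $nk$ correspond to dyadic cubes of level $k$. We write
$Q_k(z)$ for the cube given by $Z{\upharpoonright}nk$; it contains $z$. A
\emph{cube martingale} is a function $B$ from dyadic cubes to $[0,\infty)$ such
that $B(Q)$ is the mean of the values of $B$ on the children of $Q$. It is
\emph{computable} if the reals $B(Q)$ are uniformly computable.

The next lemma is the standard effective form of Doob's convergence theorem
(see \cite[Section 7.1]{DH}).

\begin{lemma}\label{doob}
If $z$ is computably random and $B$ is a computable cube martingale, then
$B(Q_k(z))$ converges to a finite limit.
\end{lemma}

\begin{proof}
Regard $B$ as defined on strings of length divisible by $n$, and extend it by
averaging to a martingale $M$ with uniformly computable values. We may assume
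that $M$ is rational-valued. Indeed, start with a rational capital at least
$M(\emptyset)+3$, and replace each bet $M(\sigma0)-M(\sigma)$ by a rational
within $2^{-|\sigma|}$ of it. The resulting martingale is positive, and its
difference from $M$ converges along $Z$.

Since $M$ does not succeed on $Z$, either $M(Z{\upharpoonright}k)$ has a finite
limit, or there are rationals $0<p<q$ such that it is infinitely often below
$p$ and infinitely often above $q$. In the second case, start with capital $p$
and play in rounds: wait until $M<p$, then copy the bets of $M$ until $M>q$.
A completed round gains more than $q-p$, and an unfinished round loses less
than $p$. This defines a computable rational-valued martingale that succeeds
on $Z$, a contradiction.
\end{proof}

\section{The effective Rademacher theorem}\label{lipschitz}

\begin{theorem}\label{main}
Every computable Lipschitz function $f:\zn\to\R$ is differentiable at every
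computably random point of $\zn$.
\end{theorem}

\begin{remark}
The same follows for maps into $\R^m$, one coordinate at a time.
\end{remark}

Fix such a function $f$ and a computably random $z$. Divide $f$ by a large
integer and compose it with the nearest point projection $\R^n\to\zn$. We may
thus assume that $f$ is a computable $1$-Lipschitz function on all of $\R^n$.

\subsection{Overview of the proof}

We study the rescalings
\[
g_k(y)=2^k\bigl(f(z+2^{-k}y)-f(z)\bigr).
\]
A first martingale shows that their second differences tend to $0$, so every
subsequential limit of $(g_k)$ is linear. A second martingale, one for each
coordinate, shows that all these limits have the same coefficients. Hence
$(g_k)$ converges to a linear map, and this map is the derivative.

\subsection{Second differences}

\begin{lemma}\label{second}
Let $a,b\in\Q^n$ and $m=(a+b)/2$, and put
\[
\Delta_k(x)=2^k\bigl(f(x+2^{-k}a)-2f(x+2^{-k}m)+f(x+2^{-k}b)\bigr).
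\]
Then $\sum_k\Delta_k(z)^2<\infty$.
\end{lemma}

\begin{proof}
Let $K=\|b-a\|^2$ and
\[
s_k(x)=2^k\bigl(f(x+2^{-k}(b-a))-f(x)\bigr),\qquad E_k=s_k^2 .
\]
Since $f$ is $1$-Lipschitz, $0\le E_k\le K$. Write $h=2^{-k}$,
$p=s_{k+1}(x+ha)$ and $q=s_{k+1}(x+hm)$. Then $(q-p)/2=\Delta_k(x)$ and
$(q+p)/2=s_k(x+ha)$, so the parallelogram identity gives
\begin{equation}\label{par}
\Delta_k(x)^2=\tfrac12E_{k+1}(x+ha)+\tfrac12E_{k+1}(x+hm)-E_k(x+ha).
\end{equation}

We integrate this over an arbitrary dyadic cube $Q$. For $t\in\R^n$, each of
$(Q+t)\setminus Q$ and $Q\setminus(Q+t)$ has measure at most $n\|t\|$.
Translating $E_j$ by $t$ therefore changes its integral over $Q$ by at most
$Kn\|t\|$. Removing the three translations in \eqref{par}, we obtain
\begin{equation}\label{error}
\left|\int_Q\bigl(\Delta_k^2-E_{k+1}+E_k\bigr)\,d\lambda\right|\le C2^{-k}
\end{equation}
for an integer $C$ depending only on $n$, $a$ and $b$.

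Now define the nonnegative, uniformly computable functions
\[
S_k=K-E_k+\sum_{j<k}\Delta_j^2 .
\]
The integrand in \eqref{error} is $S_{k+1}-S_k$. Hence the limit
\[
B(Q)=\lim_{k\to\infty}\frac1{\lambda(Q)}\int_QS_k\,d\lambda
\]
exists, and its $k$th term is within $2C2^{-k}/\lambda(Q)$ of it. So $B(Q)$ is
computable uniformly in $Q$. By additivity of the integral, $B$ is a cube
martingale.

Fix $N$. For $k\ge N$ we have $S_k\ge\sum_{j<N}\Delta_j^2$, and so
$B(Q)\ge\min_{Q}\sum_{j<N}\Delta_j^2$ for every $Q$. The cubes $Q_l(z)$ shrink
to $z$ and each $\Delta_j$ is continuous. Therefore
\[
\sum_{j<N}\Delta_j(z)^2\le\lim_{l\to\infty}B(Q_l(z)).
\]
The right side is finite by Lemma~\ref{doob} and does not depend on $N$.
\end{proof}

\subsection{Average slopes}

Let $Q$ be a dyadic cube of side $\ell$ and let $1\le i\le n$. Let $F^-$ and
$F^+=F^-+\ell e_i$ be the two faces of $Q$ perpendicular to $e_i$, and put
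\[
A_i(Q)=\frac1{\lambda(Q)}\left(\int_{F^+}f-\int_{F^-}f\right).
\]
The integrals are $(n-1)$-dimensional; for $n=1$ they are evaluations at a
point. Thus $A_i(Q)$ is the average of the slope $(f(x+\ell e_i)-f(x))/\ell$
over $x\in F^-$.

\begin{lemma}\label{slopes}
For each $i$, the limit $c_i=\lim_kA_i(Q_k(z))$ exists.
\end{lemma}

\begin{proof}
When we sum $\lambda(Q')A_i(Q')$ over the children $Q'$ of $Q$, the interior
faces cancel and $\lambda(Q)A_i(Q)$ remains. Also $|A_i|\le1$. So $1+A_i$ is a
computable cube martingale, and Lemma~\ref{doob} applies.
\end{proof}

\subsection{Existence of the derivative}

\begin{proof}[Proof of Theorem~\ref{main}]
The functions $g_k$ are $1$-Lipschitz and vanish at $0$. By the
Arzel\`a--Ascoli theorem, every subsequence of $(g_k)$ has a further
subsequence that converges locally uniformly on $\R^n$. Let $g$ be the limit
of any subsequence that converges in this sense.

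In the notation of Lemma~\ref{second},
$g_k(a)-2g_k(m)+g_k(b)=\Delta_k(z)\to0$. Hence
\[
g(a)+g(b)=2g\bigl((a+b)/2\bigr)
\]
for all rational $a,b$, and by continuity for all $a,b$. Since $g(0)=0$, the
right side equals $g(a+b)$. So $g$ is additive and continuous, hence linear.

Substituting $x=z+2^{-k}y$ shows that $A_i(Q_k(z))$ is an average of
$g_k(y+e_i)-g_k(y)$, where $y$ and $y+e_i$ lie in
$2^k(Q_k(z)-z)\subseteq[-1,1]^n$. As $g$ is linear,
\[
|A_i(Q_k(z))-g(e_i)|\le2\sup_{[-1,1]^n}|g_k-g| .
\]
Passing to the limit along the subsequence, Lemma~\ref{slopes} gives
$g(e_i)=c_i$.

Thus the only possible limit is $y\mapsto\langle c,y\rangle$, where
$c=(c_1,\dots,c_n)$, and the whole sequence $(g_k)$ converges to it locally
uniformly. Finally, if $2^{-k-1}<\|v\|\le2^{-k}$, then
\[
\frac{|f(z+v)-f(z)-\langle c,v\rangle|}{\|v\|}
\le2\sup_{\|y\|\le1}|g_k(y)-\langle c,y\rangle| ,
\]
which tends to $0$ as $k\to\infty$. So $f$ is differentiable at $z$.
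\end{proof}

\section{Weak 2-randomness and differentiability}\label{weak}

A subset of $\R^n$ is $\Sigma^0_1$ if it is the union of a computably
enumerable family of rational open balls. It is $\Pi^0_2$ if it is the
intersection of a uniformly $\Sigma^0_1$ sequence. A point is \emph{weakly
2-random} if it lies in no null $\Pi^0_2$ set.

The implication (1) $\Rightarrow$ (3) below is a count of quantifiers, as in
\cite{GT}. For (2) $\Rightarrow$ (1) we use a lacunary series with cut-offs, in
the tradition of Zahorski \cite{Zahorski}, in place of the nested cubes and
tent functions of \cite{GT}.

\begin{theorem}\label{w2r}
For $z\in\zn$ the following are equivalent:
\begin{enumerate}
\item $z$ is weakly 2-random;
\item every computable a.e.\ differentiable $f:\zn\to\R$ has all its partial
derivatives at $z$;
\item every computable a.e.\ differentiable $f:\zn\to\R$ is differentiable
at $z$.
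\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (1) $\Rightarrow$ (3) $\Rightarrow$ (2)]
The boundary of the cube is a null $\Pi^0_2$ set, so $z\in I=(0,1)^n$. For
rational $\epsilon>0$, let $N_\epsilon$ be the set of $x\in I$ such that for
all $c\in\Q^n$ and all rational $r>0$ there is a rational $y\in I$ with
\[
\|y-x\|<r\quad\text{and}\quad
|f(y)-f(x)-\langle c,y-x\rangle|>\epsilon\|y-x\| .
\]
This set is $\Pi^0_2$. It contains no point of differentiability of $f$, so it
is null and $z\notin N_\epsilon$. By continuity, there is then $c_\epsilon$
such that $|f(y)-f(z)-\langle c_\epsilon,y-z\rangle|\le\epsilon\|y-z\|$ for all
$y$ near $z$. It follows that
$\|c_\epsilon-c_{\epsilon'}\|\le\epsilon+\epsilon'$. So $c_\epsilon$ converges
as $\epsilon\to0$, and its limit is the gradient of $f$ at $z$. This proves
(3), which plainly implies (2).
\end{proof}

\begin{proof}[Proof of (2) $\Rightarrow$ (1)]
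Suppose that $z$ lies in a null set $G=\bigcap_mG_m$, where the $G_m$ are
decreasing and uniformly $\Sigma^0_1$. Enumerate $G_m$ as a union of balls with
centres $x_{m,l}$ and radii $\rho_{m,l}\le1$, and put
\[
u_m(x)=\sum_{l\ge1}2^{-l}\max\{0,\rho_{m,l}-\|x-x_{m,l}\|\}.
\]
The function $u_m$ is $1$-Lipschitz, takes values in $[0,1]$, and is positive
exactly on $G_m$. Let $\tau(s)=\max\{0,\min\{1,4s-1,2-s\}\}$, which is $1$ on
$[1/2,1]$ and $0$ outside $(1/4,2)$. If $j$ codes the pair $(m,i)$ under the
Cantor pairing, so that $j\ge i$, put $\varphi_j(x)=\tau(2^iu_m(x))$. These
functions are uniformly computable, and $\varphi_j$ is $2^{j+2}$-Lipschitz.
Moreover:
\begin{enumerate}
\item[(a)] $\varphi_j(z)=1$ for infinitely many $j$, since each $m$ supplies
at least one;
\item[(b)] if $x\notin G$, then $\varphi_j(x)\ne0$ for only finitely many $j$,
since each $m$ supplies at most three and large $m$ supply none.
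\end{enumerate}
Let $r_j=2^{-2^j}$, so that $r_{j+1}=r_j^2$, and define on $\zn$
\[
f_j(x)=r_j\,\varphi_j(x)^2\sin(x_1/r_j^2),\qquad f=\sum_jf_j .
\]
Since $|f_j|\le r_j$, the function $f$ is computable. The Lipschitz constant of
$f_j$ is at most $2^{j+3}r_j+1/r_j\le3/r_j$.

Almost every point is computably random. So, by Theorem~\ref{main}, almost
every $x\in\zn$ lies outside $G$ and is a point of differentiability of every
$f_j$. Fix such an $x$. If $\varphi_j(x)=0$, then
$|f_j(y)|\le r_j4^{j+2}\|y-x\|^2$ for all $y$. As $\sum_jr_j4^j<\infty$, the sum
of all these terms has derivative $0$ at $x$. By (b) only finitely many other
terms remain, so $f$ is differentiable at $x$.

Now take a large $j$ with $\varphi_j(z)=1$, using (a). Choose $h$ with
$0<|h|\le2\pi r_j^2$ and $z+he_1\in\zn$ such that $\sin((z_1+h)/r_j^2)$ and
$\sin(z_1/r_j^2)$ differ by at least $1$. Between $z$ and $z+he_1$, the term
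$f_j$ changes by at least $r_j(1-2^{j+3}|h|)=r_j-o(r_j)$. The earlier terms
change in total by at most $3j|h|/r_{j-1}\le6\pi jr_j^{3/2}$, and the later
terms by at most $2\sum_{l>j}r_l\le4r_j^2$. Both bounds are $o(r_j)$. Hence
\[
\frac{|f(z+he_1)-f(z)|}{|h|}\ge\frac{1-o(1)}{2\pi r_j},
\]
which is unbounded as $j\to\infty$. So the first partial derivative of $f$ does
not exist at $z$.
\end{proof}

\section{Conclusion and future directions}\label{conclusion}

The proof of Theorem~\ref{main} relativises to any oracle. Every Lipschitz
function is computable from some oracle, and almost every point is computably
random relative to that oracle. The argument therefore proves the classical
Rademacher theorem as well.

We have not addressed the converse of Theorem~\ref{main}, which is conjectured
in \cite{GT}. That paper also asks about functions that are monotone in each
coordinate. For a computable function that is nondecreasing in each coordinate,
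$A_i$ is itself a cube martingale, so Lemma~\ref{slopes} still holds. The proof
of Lemma~\ref{second}, however, uses the bound $E_k\le K$. It would be
interesting to find a substitute for the squared slope when slopes are
unbounded.

\end{document}
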